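# Bid the average price: a short proof that large first-price auctions are efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartline, Shah and vonAllmen proved that $\epsilon$-approximate equilibria of the $k$-unit first-price auction obtain a $1-O(\epsilon\log(1/\epsilon))$ fraction of the optimal welfare as $k\to\infty$. We give a half-page proof of a stronger, non-asymptotic inequality. It uses one deviation, the same for every bidder and every value, and one application of Chebyshev's inequality. The deviation is to bid slightly more than the expected revenue per unit.

## 1. Setting and results

There are $k$ identical units and $n>k$ unit-demand bidders. Their values $v_i\ge0$ are independent and have finite means. Each bidder chooses a nonnegative bid using her own value and private randomness. The $k$ highest bidders win and pay their bids, with ties broken uniformly at random.

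Fix a strategy profile. Let $x_i(b)$ be the probability that bidder $i$ wins if she bids $b$. By independence, it does not depend on her value. Let $u_i(v)$ be her expected utility when she has value $v$ and follows her strategy. The profile is an **$\epsilon$-equilibrium** if

$$u_i(v)\ \ge\ (v-b)\,x_i(b)-\epsilon \tag{1}$$

for every bidder $i$, every $v$ in the support of $v_i$, and every $b\ge0$.

The profile is **individually rational** if $u_i(v)\ge0$ for all such $i$ and $v$. This holds if nobody bids above her value. It also holds in every exact equilibrium, by (1) with $b=0$.

Let $W$ be the expected total value of the winners, $R$ the expected revenue, and $\mathrm{OPT}$ the expected sum of the $k$ highest values. For an individually rational profile these are all finite, and

$$W=R+\mathbb E\sum_{i=1}^n u_i(v_i). \tag{2}$$

The main theorem of Hartline, Shah and vonAllmen is the following.

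**Theorem A** ([HSV, Theorem 2]). *Fix $H,\kappa>0$. For each $k$, take a $k$-unit auction whose values lie in $[0,H]$ and satisfy*

$$\Pr[s<v_i<t]>\kappa\,(t-s)\qquad\text{for all } 0\le s<t\le H. \tag{3}$$

*Take any $\epsilon_k$-equilibrium of this auction without overbidding, and suppose $\epsilon_k\to\epsilon$.*

*(a) If $\epsilon=0$, then $W/\mathrm{OPT}\to1$.*

*(b) If $0<\epsilon<H$, then $\liminf_k W/\mathrm{OPT}\ge1-\zeta\epsilon\,(1+\log(H/\epsilon))$, where $\zeta>0$ depends only on $H$ and $\kappa$.*

We deduce it from an inequality that holds for each $k$ and needs neither bounded values nor (3).

**Theorem 1.** *Every individually rational $\epsilon$-equilibrium satisfies*

$$W\ \ge\ (1-k^{-1/3})\,\mathrm{OPT}-k\epsilon .$$

Section 2 proves both theorems in full. Section 3 compares the proof with earlier work. Section 4 gives three optional complements, including the better rate $k^{-1/2}$.

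## 2. The proof

For a price $b\ge 0$, let $N_b$ be the number of bids that are at least $b$. Then $S_b=\min(N_b,k)$ is the number of units sold at a price of at least $b$. If $S_b<k$, every bidder has fewer than $k$ rivals bidding $b$ or more, so she would win by bidding $b$ however ties are broken. Hence

$$x_i(b)\ \ge\ \Pr[S_b<k]\qquad\text{for every } i. \tag{4}$$

**Lemma 2.** $\operatorname{Var}S_b\le k$.

*Proof.* Let $\mu=\mathbb EN_b$. Since $N_b$ is a sum of independent indicators, $\operatorname{Var}N_b\le\mu$.

- If $\mu\le k$, then $|S_b-\mu|\le|N_b-\mu|$, so $\operatorname{Var}S_b\le\mathbb E(S_b-\mu)^2\le\mu\le k$.
- If $\mu>k$, then $0\le k-S_b\le|k-kN_b/\mu|$, so $\operatorname{Var}S_b\le\mathbb E(k-S_b)^2\le k^2/\mu\le k$. ∎

**Proof of Theorem 1.** The case $k=1$ is trivial, so let $k\ge2$. Put $\delta=k^{-1/3}$, let $r=R/k$ be the average price, and fix any $b>r/(1-\delta)$.

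*Step 1: the bid $b$ almost always wins.* The revenue is always at least $bS_b$, so $\mathbb ES_b\le R/b\le(1-\delta)k$. By Chebyshev's inequality and Lemma 2,

$$\Pr[S_b=k]\ \le\ \frac{k}{(\delta k)^2}\ =\ \delta .$$

By (4), $x_i(b)\ge1-\delta$ for every $i$.

*Step 2: deviate to $b$.* We have $u_i(v)\ge(1-\delta)(v-b)-\epsilon$. This follows from (1) if $v\ge b$, and from $u_i(v)\ge0$ if $v<b$. Letting $b$ decrease to $r/(1-\delta)$ gives

$$u_i(v)\ \ge\ (1-\delta)\,v-r-\epsilon . \tag{5}$$

*Step 3: add up.* For each realization of the values, let $T$ be a set of $k$ bidders with the highest values. Use (5) for the bidders in $T$ and $u_i\ge0$ for the others:

$$\sum_{i=1}^n u_i(v_i)\ \ge\ (1-\delta)\sum_{i\in T}v_i-R-k\epsilon .$$

Take expectations and apply (2). ∎

**Proof of Theorem A.** By (3),

$$\mathbb Ev_i=\int_0^H\Pr[v_i>s]\,ds\ \ge\ \kappa H^2/2,$$

so $\mathrm{OPT}\ge k\kappa H^2/2$. With $\zeta=2/(\kappa H^2)$, Theorem 1 gives

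$$1\ \ge\ \frac{W}{\mathrm{OPT}}\ \ge\ 1-k^{-1/3}-\zeta\epsilon_k . \tag{6}$$

Let $k\to\infty$. This proves (a). It also proves (b), because $\log(H/\epsilon)>0$. ∎

## 3. Earlier work and what is new

**Known bounds.** For exact equilibria and every $k$, the smoothness method gives $W\ge(1-1/e)\,\mathrm{OPT}$ [ST, HHT]. For $k=1$ the tight constant is $1-1/e^2$ [JL]. For a different format, uniform-price auctions with random participation, Feldman et al. [FILRS] prove convergence to full efficiency at rate $O(1/\sqrt n)$.

**Known proofs of Theorem A.** I know of two routes.

1. The proof in [HSV] first replaces the equilibrium by an atomless one (their Theorem 3). It then traps the $k$-th highest bid between two thresholds by Chernoff bounds (Lemmas 1–3). Next it uses (3) and nested subsequences to control that bid between the thresholds, separately for $\epsilon=0$ and $\epsilon>0$ (Lemmas 4–6). An asymptotic smoothness theorem (their Theorem 1) turns this into a welfare bound.

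2. Swinkels [Sw] proved asymptotic efficiency for exact equilibria. Section 4 of [HSV] remarks, crediting Swinkels, that adding a Chernoff bound to his analysis gives the limit $1-O(\epsilon)$ for approximate equilibria. That extension is not written out there, and I know of no written version. My description of this route follows [HSV]. In view of their remark, I do not claim the removal of the logarithm in (6) as a new statement.

**What is new.** The main contribution is the proof in Section 2. Both earlier routes rest on an asymptotic analysis of equilibria. Section 2 works in a single auction and establishes nothing about the shape of the equilibrium. Step 1 holds for arbitrary independent bids, with or without atoms. The equilibrium condition is used once, and (3) serves only to turn an additive error into a ratio.

The saving comes from the choice of deviation. The proof in [HSV] bounds revenue from below by $k$ times the $k$-th highest bid. For general independent bids that order statistic need not concentrate, so equilibrium arguments are needed to control it. The fraction $S_b/k$ always concentrates. Defining the deviation from the revenue itself then makes the revenue cancel exactly in Step 3.

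To my knowledge, the distribution-free bounds for finite $k$ in Theorem 1 and Proposition 3 are also new.

**Borrowed ideas.** Steps 2 and 3 are the standard utility-plus-revenue accounting of [ST, HHT]. The quantities $\Pr[S_b<k]$ and $\mathbb ES_b/k$, with values in place of bids, are those used to analyze static posted prices by Chawla, Devanur and Lykouris [CDL], building on [SC, HKS]. Lemma 2 is a special case of the variance bound for self-bounding functions [BLM, Chapter 3]. No result from these sources is assumed in the proofs.

## 4. Complements

Nothing in this section is needed for Theorem A.

### 4.1 A better rate

The usual proof of the $1-1/e$ bound integrates the best-response condition over all bids. Combining that idea with Lemma 2 gives a bound that beats $1-1/e$ for every $k\ge8$.

**Proposition 3.** *Every individually rational $\epsilon$-equilibrium satisfies $W\ge(1-k^{-1/2})\,\mathrm{OPT}-k\epsilon$.*

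*Proof.* Fix $i$ and $v$, and let $u=\sup_{b\ge0}(v-b)x_i(b)\in[0,v]$. For $0\le b<v-u$, put $D_b=k-S_b$ and $d_b=\mathbb ED_b$. By (4), $\Pr[D_b>0]\le u/(v-b)$. Cauchy–Schwarz and Lemma 2 give

$$d_b^2\ \le\ \Pr[D_b>0]\;\mathbb E[D_b^2]\ \le\ \frac{u}{v-b}\,(d_b^2+k).$$

Hence $d_b\le\sqrt{ku/(v-u-b)}$. The revenue equals $\int_0^\infty S_b\,db$, so

$$R\ \ge\ \int_0^{v-u}(k-d_b)\,db\ \ge\ k(v-u)-2\sqrt{ku(v-u)}\ \ge\ k(v-u)-v\sqrt k .$$

Thus $u_i(v)\ge u-\epsilon\ge(1-k^{-1/2})\,v-R/k-\epsilon$. Now repeat Step 3. ∎

### 4.2 The loss is linear in $\epsilon$

**Proposition 4.** *Let $0<\epsilon<H$, and let $\kappa$ be any constant for which (3) can hold. Some sequence satisfying the hypotheses of Theorem A has $\limsup_k W/\mathrm{OPT}\le1-\epsilon/(2H)$.*

*Proof.* Condition (3) forces $\kappa H<1$, so the uniform distribution on $[0,H]$ satisfies it. Take $k^2+1$ bidders with uniform values, and let each bid $\min(v_i,H-\epsilon)$.

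A bid of at least $H-\epsilon$ earns at most $\epsilon$. A lower bid wins only if fewer than $k$ of the $k^2$ rivals have value at least $H-\epsilon$. The probability of this tends to $0$. So for large $k$ no bid earns more than $\epsilon$ in expectation, and since $u_i\ge0$ the profile is an $\epsilon$-equilibrium. For the finitely many other $k$, take $\epsilon_k=H$.

Conditional on the bids and the tie-breaking, every bidder has expected value at most $H-\epsilon/2$. Hence $W\le k(H-\epsilon/2)$. On the other hand, the $k$-th highest of the $k^2+1$ values tends to $H$ in probability, so $\mathrm{OPT}/k\to H$. ∎

Together with (6), this shows that the worst limiting ratio is $1-\Theta(\epsilon)$.

### 4.3 The $k$-th highest bid

A further aim of [HSV] is to show that the $k$-th highest bid $B$ becomes deterministic when $\epsilon_k\to0$ (their Proposition 2). This also follows from (5), with an explicit rate and with atoms allowed.

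**Proposition 5.** *Let $k\ge2$, and let the values lie in $[0,H]$ and satisfy (3). In every $\epsilon$-equilibrium without overbidding, for every $\gamma>0$,*

$$\Pr\big[\,|B-R/k|>\gamma\,\big]\ \le\ \frac{H^2}{k\gamma^2}+\frac{4\,(Hk^{-1/3}+2\epsilon)}{\kappa\gamma^2}.$$

*Proof.* Keep $r$, $\delta$ and $T$ from Section 2. Note that $r\le H$ and $B\le H$, and that $B\ge b$ exactly when $S_b=k$.

For the upper tail, let $b=r+\gamma$. We may assume $b\le H$. From $\mathbb ES_b\le kr/b$ we get $k-\mathbb ES_b\ge k\gamma/H$. Chebyshev's inequality and Lemma 2 give $\Pr[B\ge b]\le H^2/(k\gamma^2)$.

For the lower tail, let $q=\Pr[B<r-\gamma]$. We may assume $r>\gamma$. Define

$$L=\{i\le k:\ r-\gamma/2<v_i<r\}.$$

By (3), $\mathbb E|L|\ge k\kappa\gamma/2$. Applying (1) and (4) to the bid $r-\gamma$ gives $u_i(v_i)\ge q\gamma/2-\epsilon$ for $i\in L$. Use this bound on $L$, use (5) on $T\setminus L$, and use $u_i\ge0$ elsewhere. The right side of (5) is negative on $L$, so

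$$\sum_i u_i(v_i)\ \ge\ \sum_{i\in T}\big((1-\delta)v_i-r-\epsilon\big)+|L|\,\frac{q\gamma}{2}-k\epsilon .$$

Taking expectations and applying (2) gives

$$W\ \ge\ (1-\delta)\,\mathrm{OPT}-2k\epsilon+k\kappa q\gamma^2/4 .$$

Since $W\le\mathrm{OPT}\le kH$, it follows that $q\le4(\delta H+2\epsilon)/(\kappa\gamma^2)$. ∎
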